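\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}\newcommand{\fn}{\mathfrak n}
\newcommand{\CF}{\mathcal F}\newcommand{\CO}{\mathcal O}
\newcommand{\U}{\mathrm U}\newcommand{\Or}{\mathrm O}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Disc}{\mathrm{Disc}}\newcommand{\AV}{\mathrm{AV}}\newcommand{\WF}{\mathrm{WF}}
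\newcommand{\eps}{\epsilon}\newcommand{\la}{\lambda}

\begin{document}

\title{Discrete series for generalized Stiefel manifolds of real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the discrete series of $\U(p,q;\F)/\U(r,s;\F)$ for $\F=\R,\C,\HH$, and of the analogous spaces for $\Sp(n,\R)$ and $\Or^*(n)$. They are given by Zuckerman modules whose signs, read as a lattice path, stay in explicit strips. The proof starts from Li's description of the theta lifts of sufficiently regular discrete series and removes the regularity one step at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to find all discrete series representations of the generalized Stiefel manifolds of real classical groups.

Let $\F$ be $\R$, $\C$ or $\HH$, and put
\[
G=\U(p,q;\F),\qquad H=\U(r,s;\F),\qquad X=G/H,
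\]
where $r\le p$, $s\le q$ and $(r,s)\ne(p,q)$. Thus $G$ is $\Or(p,q)$, $\U(p,q)$ or $\Sp(p,q)$, and $X$ is the manifold of orthonormal frames of signature $(p-r,q-s)$. We write $\Disc(X)$ for the set of irreducible unitary representations of the identity component $G^\circ$ that embed into $L^2(X)$. The discrete series of a symmetric space are described by Oshima--Matsuki \cite{OM}, but $X$ is in general neither symmetric nor real spherical. To find all discrete series of such a space is Problem 3.1 in Kobayashi's list \cite{Ko22}.

The answer needs some notation. Put $(P,Q)=(p,q)$ and $(a,b)=(p-r,q-s)$, with both pairs doubled if $\F=\HH$. Put $\kappa=-1,0,1$ for $\F=\R,\C,\HH$ respectively, and
\[
n=P+Q,\qquad k=a+b,\qquad \delta=\frac{n-2k+\kappa}{2}.
\]
A \emph{parameter} $(\la,\eps)$ of length $m$ consists of numbers $\la_1>\dots>\la_m$ in $\delta+\frac12+\Z$, non-negative unless $\F=\C$, together with signs $\eps_1,\dots,\eps_m$. It determines a Zuckerman module $A(\la,\eps)$ with Levi subgroup $\U(1)^m\times\U(p_*,q_*;\F)$; see Section \ref{ss:param}. The Harish-Chandra discrete series arise when this Levi subgroup is a compact Cartan subgroup. The \emph{height function} of the parameter is
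\begin{equation}\label{eq:h}
h(t)=\sum_{\la_i\ge t}\eps_i\quad(t\ge0),\qquad\qquad h(t)=\sum_{\la_i\le t}\eps_i\quad(t<0).
\end{equation}
Negative values of $t$ are considered only if $\F=\C$. Our main result is the following.

\begin{mainthm}\label{main}
Consider the condition
\begin{equation}\label{eq:A}
-b\le h(t)\le a\quad\text{for all }t.
\end{equation}
\begin{enumerate}
\item \textbf{Large stabilizers.} Suppose that $\delta\ge0$. Take all parameters
\begin{itemize}
\item of length $k$ with $\la_k>0$, if $\F=\R$;
\item of length $2k$ with $\sum_{\la_i\ge0}\eps_i=\sum_{\la_i<0}\eps_i$, if $\F=\C$;
\item of length $k$, if $\F=\HH$,
\end{itemize}
that satisfy \eqref{eq:A} and
\begin{equation}\label{eq:B}
k-Q\le h(t)\le P-k\quad\text{for }|t|\le\delta.
\end{equation}
The modules $A(\la,\eps)$ are non-zero, and their irreducible summands are exactly the elements of $\Disc(X)$.
\item \textbf{Small stabilizers.} Suppose that $\delta<0$. Then $\Disc(X)$ consists of the Harish-Chandra discrete series $A(\la,\eps)$ that satisfy \eqref{eq:A} and, if $\F=\C$, also
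\begin{equation}\label{eq:C}
P-k\le h(t)\le k-Q\quad\text{for }|t|\le|\delta|.
\end{equation}
\end{enumerate}
\end{mainthm}

The groups $\Sp(n,\R)$ and $\Or^*(n)$ are treated in Theorem \ref{second}. We do not compute multiplicities or the continuous spectrum.

Earlier work on $\Disc(X)$ runs along three lines.
\begin{itemize}
\item For frames of length one, the spectrum is known through the analysis of hyperbolic spaces, which goes back to Strichartz \cite{St} and Faraut \cite{Fa}.
\item Families of discrete series were constructed by Schlichtkrull \cite{Sc}, by Kobayashi \cite{Ko92} for $s=q$, and by Li \cite{Li93}, who used the Weil representation. Harris--Oshima \cite{HO} describe the spectrum of general homogeneous spaces asymptotically.
\item Following Howe \cite{Ho79} and \O rsted--Zhang \cite{OZ}, Gan--Gomez \cite{GG} express $L^2(X)$ as the theta lift of a generalized Whittaker spectrum. Their formula does not say which representations have non-zero Whittaker space and non-zero lift.
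\end{itemize}
As far as we know, no complete list was available beyond special cases such as frames of length one, compact $G$ or trivial $H$.

We now describe the proof. It begins with the observation behind \cite{Ho79,GG}, which leaves two things to be determined:
\begin{itemize}
\item the theta lifts of all discrete series, including when they vanish;
\item the spectrum of these lifts, or of the discrete series themselves, under the unipotent radical of a Siegel parabolic subgroup.
\end{itemize}
Li \cite{Li90} settled the first question for sufficiently regular parameters. We move the parameter into Li's range and then bring it back one unit at a time, using two operators that exchange the standard representations of the members of the dual pair. A separate argument gives the criterion for non-vanishing, which accounts for \eqref{eq:B} and \eqref{eq:C}. The second question becomes a matching problem, which accounts for \eqref{eq:A}.

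For pairs of unitary groups, the lifts were identified by Ichino \cite{Ic}, using Arthur's multiplicity formula, and their non-vanishing was determined by Atobe \cite{At} and Ichino \cite{Ic}. The non-vanishing of the Zuckerman modules involved was determined by Kobayashi \cite{Ko92} when all signs are equal, and by Trapa \cite{Tr} for $\U(p,q)$. Our arguments are local and treat the three fields together.

Section \ref{s:zuck} reviews Zuckerman modules, and Section \ref{s:state} states the remaining results. Section \ref{s:tools} collects our tools. Theta lifts are identified in Section \ref{s:lift}, and their non-vanishing is decided in Section \ref{s:nonv}. Section \ref{s:proof} completes the classification.

\subsection*{Notation}
For a real reductive group $G$, we write $K$ for a maximal compact subgroup and $\fg=\mathfrak k\oplus\fp$ for the complexified Cartan decomposition. Unitary representations of finite length are identified with their Harish-Chandra modules. We write $\AV$ for the associated variety and $\WF$ for the wave front set.

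\section{Zuckerman modules for classical groups}\label{s:zuck}

\subsection{Parameters}\label{ss:param}
We call $\Or(p,q)$, $\U(p,q)$, $\Sp(p,q)$ groups \emph{of the first kind}, and $\Sp(n,\R)$, $\Or^*(n)$, with $n$ even, groups \emph{of the second kind}. Each has a standard complex representation $E=E^+\oplus E^-$ of dimension $n$, with an invariant Hermitian form of signature $(P,Q)$. For the second kind, $P=Q=n/2$ and $K=\U(E^+)$. Put $\kappa=-1,0,1$ according as $\fg$ is orthogonal, general linear or symplectic.

Parameters are defined as in the introduction, and negative entries are allowed only for $\U(p,q)$. We say that $(\la,\eps)$ \emph{fits} $G$ if there are a torus $T=\U(1)^m\subset K$ and an orthogonal decomposition
\[
E=\bigoplus_i\C f_i\oplus E_*\quad\text{for }\U(p,q),\qquad
E=\bigoplus_i(\C f_i\oplus\C f_{-i})\oplus E_*\quad\text{otherwise},
\]
such that $f_i\in E^{\eps_i}$, the vector $f_{\pm i}$ has weight $\pm e_i$, and $T$ is trivial on $E_*$. Then $f_{-i}$ lies in $E^{\eps_i}$ for the first kind and in $E^{-\eps_i}$ for the second kind. Let $(P_*,Q_*)$ be the signature of $E_*$, and let $L=T\times G_*$ be the centralizer of $T$.

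Let $\xi\in\mathfrak t$ act on $f_{\pm i}$ by $\pm(\la_i+\frac14)$. It defines a $\theta$-stable parabolic subalgebra $\fq=\mathfrak l\oplus\fu$. We define $A(\la,\eps)$ by cohomological induction in the middle degree from a unitary character of $L^\circ$, chosen so that the infinitesimal character of $A(\la,\eps)$ is $(\la,\rho_*)$. Here $\rho_*$ is the infinitesimal character of the trivial representation of $G_*$. This is a module for $G^\circ$, or for a double cover of $G^\circ$. For $\Or(p,q)$ it is defined up to conjugation by $G$, and we always allow all conjugates.

\subsection{Standard properties}
Our modules lie in the weakly fair range. The following facts are in \cite{KV}.
\begin{enumerate}
\item[(Z1)] The module $A(\la,\eps)$ is unitary or zero, and the induced modules in the other degrees vanish. If $L$ is a compact Cartan subgroup and $(\la,\rho_*)$ is regular, it is a discrete series, and every discrete series arises in this way.
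\item[(Z2)] Keep only the entries in an interval that contains or abuts $0$. This gives a module $A^-$ of a smaller group with the same $E_*$, and $A(\la,\eps)$ is induced in stages from a twist of $A^-$. Hence $A^-=0$ implies $A(\la,\eps)=0$. The converse holds if the deleted entries exceed in absolute value all coordinates of the infinitesimal character of $A^-$, since the outer stage is then in the good range.
\item[(Z3)] If $\Lambda=\la+\rho(\fu\cap\fp)-\rho(\fu\cap\mathfrak k)$ is dominant for $K$, the $K$-type of highest weight $\Lambda$ occurs in $A(\la,\eps)$. For a discrete series it is the lowest $K$-type, and all other highest weights are obtained from it by adding roots of $\fu$.
\end{enumerate}
For the second kind, the coordinates of $\Lambda$ as a weight of $\U(E^+)$ are
\begin{equation}\label{eq:Lam}
\Lambda_j=\eps_j\la_j+\eps_1+\dots+\eps_{j-1}+\tfrac{1+\kappa}2\,\eps_j\qquad(1\le j\le m),
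\end{equation}
and the remaining coordinates all equal $\eps_1+\dots+\eps_m$.

\subsection{Translation by the standard representation}\label{ss:trans}
Normalize the Casimir element $C$ to act by $|\la|^2-|\rho|^2$ at infinitesimal character $\la$. It acts on $E$ by $n+\kappa$. On a tensor product $M\otimes E$ or $M\otimes E^\vee$ put
\begin{equation}\label{eq:D}
D=\tfrac12(C_{M\otimes E}-C_M)=\Delta+\tfrac{n+\kappa}2,
\end{equation}
where $\Delta$ is the action of the Casimir tensor in $\fg\otimes\fg$. A subscript $c$ denotes the generalized $c$-eigenspace of $D$.

We say that $\la'$ is \emph{one step above} $\la$ if both are strictly decreasing and $\la'$ arises by replacing one entry $\la_j$ by $\la_j+1$ if $\la_j\ge0$, or by $\la_j-1$ if $\la_j<0$. Put $c=-|\la_j|-\frac12$. Put $E^\flat=E^\vee$ if $\la_j\ge0$ and $E^\flat=E$ otherwise. Every parameter is reached by downward steps from parameters whose entries and gaps are as large as we like.

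\begin{lem}\label{l:trans}
We have $(A(\la',\eps)\otimes E^\flat)_c\cong A(\la,\eps)$. If $A(\la,\eps)\neq0$, its associated variety is $K_\C^\circ(\fu\cap\fp)$.
\end{lem}

\begin{proof}
Filter $E^\flat$ as a $\fq$-module and apply the Mackey isomorphism. In every degree, a line of weight $\pm e_i$ contributes the eigenvalue $\pm\la_i'+\frac12$, and $E_*$ contributes $(\dim E_*+\kappa)/2\ge0$. The negative number $c$ occurs only for the line that takes $\la'$ to $\la$. This proves the first assertion.

The second assertion is standard for a parameter $\la^\infty$ in the good range (see \cite{Tr}), where $A(\la^\infty,\eps)$ is irreducible. By the first assertion, $A(\la,\eps)$ is a summand of $A(\la^\infty,\eps)\otimes Y$ with $Y$ finite-dimensional. If it is non-zero, $A(\la^\infty,\eps)$ embeds into $A(\la,\eps)\otimes Y^\vee$ by adjunction. So the two associated varieties agree.
\end{proof}

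\section{Further statements}\label{s:state}

\subsection{Groups of the second kind}
Let $X$ be $\Sp(n,\R)/\Sp(n-k,\R)$ or $\Or^*(n)/\Or^*(n-k)$, where $0<k\le n$ is even. Put $\delta=(n-2k+\kappa)/2$ as before. The entries of a parameter are now non-negative integers.

\begin{thm}\label{second}
\begin{enumerate}
\item If $\delta>0$, take all parameters of length $k$ with $h(0)=0$, and with $\la_k>0$ in the case of $\Or^*(n)$. The modules $A(\la,\eps)$ are non-zero, and their irreducible summands are exactly the elements of $\Disc(X)$.
\item If $\delta<0$, then $\Disc(X)$ consists of the Harish-Chandra discrete series $A(\la,\eps)$ with $|h(t)|\le k-n/2$ for $0\le t\le|\delta|$.
\end{enumerate}
\end{thm}

\subsection{Orthogonal groups}
As an example, take $X=\Or(p,q)/\Or(p-2,q)$ with $p+q\ge5$, so that $\delta=(p+q-5)/2$. Condition \eqref{eq:A} allows two sign sequences, and \eqref{eq:B} reads as follows.
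\begin{itemize}
\item The signs $(+,+)$ occur when $p\ge4$. One needs $\la_1>\delta$ if $q=1$, and $\la_2>\delta$ if $q=0$.
\item The signs $(+,-)$ occur when $q\ge2$. One needs $\la_2>\delta$ if $p=2$.
\end{itemize}

\begin{cor}
The space $\Or(p,q)/\Or(r,s)$ has no discrete series exactly in the following cases:
\begin{enumerate}
\item $2(r+s)\le p+q$, and both $p$ and $q$ are odd;
\item $2(r+s)>p+q$, and either $r=0$ with $p$ odd, or $s=0$ with $q$ odd.
\end{enumerate}
\end{cor}

\begin{proof}
A sequence of $u$ plus signs and $v$ minus signs can be ordered to satisfy \eqref{eq:A} if and only if $-b\le u-v\le a$. If $2(r+s)\le p+q$, a Harish-Chandra discrete series exists only for $pq$ even. It has $(u,v)=(\lfloor p/2\rfloor,\lfloor q/2\rfloor)$, and the inequalities hold because $r,s\le\lfloor n/2\rfloor$. If $2(r+s)>p+q$, we may take all $\la_i>\delta$. We then need $u+v=k$ with $a\le2u\le p$ and $b\le2v\le q$. Since $n>2k$, this is possible unless $a=p$ is odd or $b=q$ is odd.
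\end{proof}

\section{Preliminaries and tools}\label{s:tools}

\subsection{Square-integrable theta lifts}
Let $(G_1,G_2)$ be a dual pair consisting of two unitary groups, or of $\Or(p,q)$ and $\Sp(n,\R)$, or of $\Sp(p,q)$ and $\Or^*(n)$. Subscripts distinguish the data of the two groups. Note that $\kappa_1=-\kappa_2$. We order the pair so that
\[
d=\frac{n_2-n_1+\kappa_2}{2}\ge0.
\]
We suppress the metaplectic covers; the entries of a genuine parameter lie in $d+\frac12+\Z$. Let $\omega$ be the Weil representation and $\CF$ its Fock space. We normalize $\omega$ so that a positive definite group of the first kind is paired with lowest weight modules. If $G_2$ is of the first kind, then $\U(E_1^+)$ acts on $\CF$ by a multiple of
\begin{equation}\label{eq:fock}
{\det}^{(P_2-Q_2)/2}\otimes\Sym(E_1^+\otimes\C^{P_2})\otimes\Sym\big((E_1^+)^\vee\otimes\C^{Q_2}\big).
\end{equation}

The groups $G_1$ and $G_2$ generate mutual commutants on $\omega$ \cite[Theorem 6.1]{Ho89}. Hence they have the same discrete part, which is a sum of terms $\pi_1\otimes\pi_2$ defining a bijection. Since $d\ge0$, the matrix coefficients of smooth vectors of $\omega$ are square-integrable on $G_1$ \cite{Li89,Li90}. So every $\pi_1$ is a discrete series.

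For a discrete series $\sigma$ of $G_1^\circ$, put
\[
\theta(\sigma)=\Hom_{G_1^\circ}(\sigma,\omega).
\]
This is a unitary representation of $G_2$ of finite length. By Schur orthogonality, its Harish-Chandra module is the quotient of $\CF\otimes\sigma^\vee$ by the radical of Li's form
\[
B_\sigma(x,y)=\int_{G_1^\circ}\langle gx,y\rangle\,dg.
\]
In particular, it is a quotient of the coinvariant space $\Theta(\sigma)=(\CF\otimes\sigma^\vee)_{\fg_1,K_1^\circ}$, which has finite length \cite{Ho89}.

\subsection{Stiefel manifolds and the Weil representation}
To the space $X$ we attach the group $G'$ in the following table.
\[
\begin{array}{c|ccccc}
G&\Or(p,q)&\U(p,q)&\Sp(p,q)&\Sp(n,\R)&\Or^*(n)\\\hline
G'&\Sp(2k,\R)&\U(k,k)&\Or^*(2k)&\Or(k,k)&\Sp(k/2,k/2)
\end{array}
\]
For this dual pair, $d=|\delta|$. We take $G=G_2$ if $\delta\ge0$ and $G=G_1$ if $\delta<0$.

Let $MN$ be the Siegel parabolic subgroup of $G'$. The characters of $N$ are indexed by Gram matrices, and the Gram matrix of the frames in $X$ lies in an open $M$-orbit $\Omega$. We say that a unitary representation of $G'$ \emph{charges} $\Omega$ if the spectral projection of $N$ for $\Omega$ is non-zero. The next statement is the discrete part of the principle of \cite{Ho79,GG}.

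\begin{pro}\label{p:red}
Let $G$ be of the first kind.
\begin{enumerate}
\item If $\delta\ge0$, then $\Disc(X)$ consists of the summands of the lifts $\theta(\sigma)$, where $\sigma$ runs over the discrete series of $G'$ that charge $\Omega$.
\item If $\delta<0$, then $\Disc(X)$ consists of the discrete series $\sigma$ of $G^\circ$ such that $\theta(\sigma)$ charges $\Omega$.
\end{enumerate}
For $G$ of the second kind, the same holds with no condition on $\sigma$ in (1), and with the condition $\theta(\sigma)\neq0$ in (2).
\end{pro}

\begin{proof}
In the Schr\"odinger model, $\omega$ is the $L^2$-space of tuples of vectors. The group $G^\circ$ acts linearly, and $N$ acts at each tuple through the character given by its Gram matrix. By Witt's theorem, the spectral subspace for $\Omega$ is $L^2(X)\otimes L^2(\Omega)$ as a representation of $G^\circ$. Now intersect it with the discrete part of $\omega$. For the second kind, $\Omega$ is the only open orbit, so its spectral subspace is all of $\omega$.
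\end{proof}

\subsection{The spectrum of the Siegel radical}
In this subsection $G'$ is $\Sp(2k,\R)$, $\U(k,k)$, or $\Or^*(2k)$ with $k$ even, and $E$, $\fp$, $\fu$ refer to $G'$. Let $a+b=k$, with $a,b$ even for $\Or^*(2k)$, and let $\Omega$ be the corresponding open orbit. Consider the $K_\C$-orbit
\[
\CO_{a,b}=\{x\in\fp: x^2=0,\ \dim x(E^-)=a,\ \dim x(E^+)=b\}.
\]

\begin{lem}\label{l:wf}
Let $\pi=A(\la,\eps)$ be a non-zero module of $G'$, assumed to be a discrete series if it is a genuine representation of the metaplectic group. Then $\pi$ charges $\Omega$ if and only if $\CO_{a,b}$ meets $\fu$.
\end{lem}

\begin{proof}
Let $\fn_0$ be the Lie algebra of $N$. Regard $\fn_0^*$ as the space of linear forms on the real Lie algebra of $G'$ that vanish on the opposite parabolic subalgebra. We claim that $\pi$ charges $\Omega$ if and only if $\Omega\subset\WF(\pi)$, with signs normalized so that characters correspond to their wave front directions. The argument uses dilations, as in the theory of rank \cite{He}.

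The projection of $\WF(\pi)$ to $\fn_0^*$ lies in $\WF(\pi|_N)$, which is the asymptotic cone of the support of $\pi|_N$ \cite[\S\S1--2]{Ho81}. This support is already a cone, being stable under $M$. This proves one direction.

Conversely, let $\zeta\in\Omega$ lie outside $\WF(\pi)$. By \cite[Theorem 1.4]{Ho81} there are a neighbourhood $U$ of $\zeta$ and a cut-off function $\varphi$ with $\varphi(0)=1$ such that the Fourier transform of $\varphi(Y)\pi(\exp Y)$ on $tU$ decays rapidly in operator norm as $t\to\infty$. Let $a_t\in M$ act on $\fn_0$ by $t^{-1}$. For any vector $v$,
\[
\langle\pi(\exp(Y/t))\pi(a_t)v,\pi(a_t)v\rangle\longrightarrow\langle\pi(\exp Y_{\fn_0})v,v\rangle,
\]
where $Y_{\fn_0}$ is the $\fn_0$-component of $Y$. Multiply by $\varphi(Y/t)$, and integrate against a Schwartz function whose Fourier transform is supported in $U$. The left side tends to $0$, so the spectral measure of $v$ vanishes on $U$. By $M$-invariance, $\pi$ does not charge $\Omega$. This proves the claim.

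For linear groups, $\WF(\pi)$ corresponds to $\AV(\pi)$ under the Kostant--Sekiguchi correspondence \cite{SV}, which preserves closure relations \cite{BS}. The orbit through $\Omega$ corresponds to $\CO_{a,b}$; the order of $a$ and $b$ is fixed by our normalization of $\omega$. So the assertion follows from Lemma \ref{l:trans}. A genuine module of the cover of $\U(k,k)$ is a twist of a linear one. For a discrete series of the metaplectic group, $\WF(\pi)$ is the asymptotic cone of its elliptic orbit \cite{Ro,BV}. This cone depends only on the chamber, so the linear case applies.
\end{proof}

For real $c$, let $\eta(c)$ be the signature, that is, the positive index minus the negative index, of the sum of the eigenspaces of $\xi$ in $E$ with eigenvalue $>c$. Let $w_\pm$ be the number of positive eigenvalues of $\xi$ on $E^\pm$ plus the number of negative eigenvalues on $E^\mp$.

\begin{lem}\label{l:match}
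Suppose that $E_*=0$, or that $a\le w_+$ and $b\le w_-$. Then $\CO_{a,b}$ meets $\fu$ if and only if $-b\le\eta(c)\le a$ for all $c$.
\end{lem}

\begin{proof}
Let $x\in\CO_{a,b}\cap\fu$. Its kernel equals its image, so $\ker x\cap E^+$ has dimension $a$. The sum $Y$ of the eigenspaces defining $\eta(c)$ is stable under $x$, which maps $Y\cap E^+$ to $Y\cap E^-$. Hence $\eta(c)\le a$. In the same way $\eta(c)\ge-b$.

Conversely, choose eigenbases $y_1^\pm,\dots,y_k^\pm$ of $E^\pm$ with non-increasing eigenvalues. For the second kind, take $y^-_{k+1-i}$ dual to $y_i^+$ under the bilinear form. Define
\[
xy^-_{b+i}=\pm y_i^+\quad(1\le i\le a),\qquad xy^+_{a+i}=\pm y_i^-\quad(1\le i\le b),
\]
and let $x$ kill the other basis vectors. For the second kind, this set of pairs is stable under duality. For $\Or^*(2k)$ no pair is self-dual, because $a$ and $b$ are even. So the signs can be chosen with $x\in\fp$, and then $x\in\CO_{a,b}$.

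It remains to see that $x$ raises eigenvalues. If the eigenvalue $c$ of $y_i^+$ were smaller than that of $y^-_{b+i}$, we would have $\eta(c)\le(i-1)-(b+i)<-b$. If the two eigenvalues were equal, both vectors would lie in $E_*$. There would then be at most $i-1$ positive eigenvalues on $E^+$ and at most $a-i$ negative ones on $E^-$, giving $w_+<a$. The other pairs are treated alike.
\end{proof}

\section{Theta lifts of discrete series}\label{s:lift}

\subsection{Desideratum I: identification of the lifts}
In Sections \ref{s:lift} and \ref{s:nonv}, we assume that $G_1$ is not an odd orthogonal group. For a parameter $(\la,\eps)$ put $\eps_i^*=\eps_i$ if $\la_i\ge0$, and $\eps_i^*=-\eps_i$ if $\la_i<0$. Note that $\eps^{**}=\eps$.

\begin{thm}\label{t:lift}
Let $\sigma=A(\la,\eps^*)$ be a discrete series of $G_1^\circ$. If $(\la,\eps)$ fits $G_2$, then $\theta(\sigma)\cong A(\la,\eps)$; for $G_2=\Or(p,q)$ this means that $\theta(\sigma)|_{G_2^\circ}$ is the sum of a non-empty family of conjugates of $A(\la,\eps)$. If $(\la,\eps)$ does not fit $G_2$, then $\theta(\sigma)=0$.
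\end{thm}

The main point is the following proposition, in the notation of Section \ref{ss:trans}.

\begin{pro}\label{p:step}
Let $\la'$ be one step above $\la$, and let $\sigma'=A(\la',\eps^*)$ and $\sigma=A(\la,\eps^*)$ be discrete series of $G_1^\circ$. Then
\[
\theta(\sigma)\cong\big(\theta(\sigma')\otimes E_2^\flat\big)_c.
\]
\end{pro}

Given this proposition and Lemma \ref{l:trans}, the theorem for $\la'$ implies the theorem for $\la$. So it is enough to prove the theorem for sufficiently regular $\la$. We do this first.

\subsection{The sufficiently regular range}
Let all entries and gaps of $\la$ be large. By the description of the joint harmonics \cite{KaV,Li90}, the lowest $K_1$-type $\Lambda$ of $\sigma$ occurs in the joint harmonics if and only if $(\la,\eps)$ fits $G_2$. Li's theorem \cite[Theorem 6.2]{Li90} states that, in this case, $\sigma$ occurs in the discrete spectrum of $\omega$ and its lift is the good range module $A(\la,\eps)$.

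Conversely, suppose that $\theta(\sigma)\ne0$. A parameter always fits a group $G_2$ of the second kind, so let $G_2$ be of the first kind. The degree in $\CF$ of a $K_1$-type $\mu$ is $\sum_i|\mu_i-\mu^0_i|$, where $\mu^0$ is the weight of the constants. Let $z$ be the vector of signs of the coordinates of the Harish-Chandra parameter of $\sigma$. It pairs non-negatively with the roots of $\fu$, and it is also the vector of signs of $\Lambda-\mu^0$. By (Z3), every $K_1$-type $\mu$ of $\sigma$ satisfies
\[
\deg\mu\ge\langle z,\mu-\mu^0\rangle\ge\langle z,\Lambda-\mu^0\rangle=\deg\Lambda.
\]
A $K_1$-type of minimal degree occurs in the joint harmonics \cite{Ho89}. Hence $(\la,\eps)$ fits $G_2$.

\subsection{Peeling off one unit}
\begin{proof}[Proof of Proposition \ref{p:step}]
We use the matrices that appear in Capelli identities for dual pairs; compare \cite{It}. Write $x_{i\mu},\partial_{i\mu}$ for generators of the complex Weyl algebra.
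\begin{itemize}
\item For two unitary groups, $\fg_2$ acts by $\sum_\mu x_{i\mu}\partial_{j\mu}+\frac{n_1}2[i=j]$. Take the matrices $(x_{i\mu})$ and $(\partial_{i\mu})$.
\item Otherwise, the orthogonal Lie algebra acts by $\sum_\mu(x_{i\mu}\partial_{j\mu}-x_{j\mu}\partial_{i\mu})$. Take the matrices $(x_{i\mu},\partial_{i\mu})$ and $(\partial_{i\mu},-x_{i\mu})$.
\end{itemize}
Up to transposition and sign, these matrices define maps
\[
\Phi:\CF\otimes E_2^\flat\longrightarrow\CF\otimes(E_1^\flat)^\vee,\qquad
\Psi:\CF\otimes(E_1^\flat)^\vee\longrightarrow\CF\otimes E_2^\flat,
\]
which are equivariant for both groups. Multiplying them and using $[\partial_{i\mu},x_{i\mu}]=1$ gives
\[
\Psi\Phi=\Delta_2+\frac{n_1}2,\qquad \Phi\Psi=-\Delta_1-\frac{n_2}2.
\]

Tensor with $(\sigma')^\vee$ and take coinvariants for $(\fg_1,K_1^\circ)$. We obtain maps in both directions between $\Theta(\sigma')\otimes E_2^\flat$ and $\Theta(\sigma'\otimes E_1^\flat)$. On the first space, $\Psi\Phi=D_2-d$ by \eqref{eq:D}. On the second space the diagonal action of $\fg_1$ is zero. So $-\Delta_1$, formed from $\CF$ and $(E_1^\flat)^\vee$, equals $n_1+\kappa_1$ plus the Casimir tensor formed from $(\sigma')^\vee$ and $(E_1^\flat)^\vee$. Therefore
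\[
\Phi\Psi=D_1+\frac{n_1+\kappa_1-n_2}{2}=D_1-d,
\]
where $D_1$ is induced by the operator \eqref{eq:D} on $\sigma'\otimes E_1^\flat$.

It follows that $\Phi$ and $\Psi$ intertwine $D_1$ and $D_2$. Since $c<0\le d$, they are isomorphisms on the generalized $c$-eigenspaces. By Lemma \ref{l:trans}, $(\sigma'\otimes E_1^\flat)_c=\sigma$, and $D_1$ acts on this irreducible module by the scalar $c$. Thus
\begin{equation}\label{eq:big}
\Theta(\sigma)\cong\big(\Theta(\sigma')\otimes E_2^\flat\big)_c
\end{equation}
through $\Psi$, with inverse $(c-d)^{-1}\Phi$.

It remains to pass to the quotients $\theta$. Composing $\Psi$ and $\Phi$ with the inclusion of, and the projection to, the summand $\sigma^\vee$, we obtain maps in both directions between
\[
\CF\otimes\sigma^\vee\qquad\text{and}\qquad\CF\otimes(\sigma')^\vee\otimes E_2^\flat.
\]
Let $\Gamma$ be either map. It has an adjoint $\Gamma^*$ for the invariant Hermitian forms, because the Weyl algebra is closed under adjoints and $\sigma,\sigma'$ are admissible. Both $\Gamma$ and $\Gamma^*$ extend equivariantly to smooth vectors. Hence
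\[
\langle g\Gamma x,y\rangle=\langle gx,\Gamma^*y\rangle\qquad(g\in G_1^\circ).
\]
The integrals over $G_1^\circ$ converge, since $\sigma$ and $\sigma'$ are both discrete series. So $\Gamma$ takes the radical of one of Li's forms into the radical of the other. Both \eqref{eq:big} and its inverse therefore descend to the quotients.
\end{proof}

Theorem \ref{t:lift} is now proved.

\section{Non-vanishing of the lifts}\label{s:nonv}

\subsection{Desideratum II: a numerical criterion}
Let $\sigma=A(\la,\eps^*)$ be a discrete series of $G_1^\circ$ such that $(\la,\eps)$ fits $G_2$. Let $(P_*,Q_*)$ be the signature of $E_*\subset E_2$ and put $\ell=P_*+Q_*$, so that $d=(\ell+\kappa_2)/2$. Put
\[
S(t)=\sum_{0\le\la_i<t}\eps_i\quad(t\ge0),\qquad\qquad S(t)=\sum_{t<\la_i<0}\eps_i\quad(t<0).
\]

\begin{thm}\label{t:nonv}
\begin{enumerate}
\item If $G_2$ is of the second kind, then $\theta(\sigma)\ne0$.
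\item If $G_2$ is of the first kind, then $\theta(\sigma)\ne0$ if and only if
\begin{equation}\label{eq:S}
-P_*\le S(t)\le Q_*\quad\text{for }|t|\le d.
\end{equation}
\end{enumerate}
\end{thm}

Part (1) follows from (Z3). Indeed, as $\sigma$ is a discrete series, $\la_j\ge m-j+\frac{1-\kappa_2}2$. By \eqref{eq:Lam}, the number $\eps_j(\Lambda_j-\eps_1-\dots-\eps_m)$ is then non-negative, and it is non-increasing in $j$ along the indices of each sign. So $\Lambda$ is dominant.

For (2), Theorem \ref{t:lift} lets us pass freely between $\theta(\sigma)$ and $A(\la,\eps)$. Adding or deleting entries as in (Z2) changes the dual pair but preserves $E_*$ and $d$.

We record one reformulation. Suppose that $G_1$ is $\Sp(2k,\R)$, $\U(k,k)$ or $\Or^*(2k)$. Counting signs gives
\begin{equation}\label{eq:dict}
P_*=P_2-k-h(0),\qquad Q_*=Q_2-k+h(0),\qquad S(t)=h(0)-h(t).
\end{equation}
So the inequalities in \eqref{eq:S} say that $k-Q_2\le h(t)\le P_2-k$.

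\subsection{Necessity: lowest $K$-types}
Suppose that \eqref{eq:S} fails. Changing the sign of the form on $E_2$, we may assume that $S(t)>Q_*$ for some $|t|\le d$. Choose the shortest string of entries between $0$ and $t$ whose signs add up to $Q_*+1$. By (Z2), it suffices to show that the module attached to this string vanishes. If $t<0$, complex conjugation on the unitary group makes these entries positive.

We are reduced to the following situation. All entries lie in $[0,d)$, the sign $\eps_1$ is $+$, and there are $u$ plus signs and $v$ minus signs with $u-v=Q_*+1$. The relevant numbers are
\[
\begin{array}{c|cccc}
G_1&\dim E_1^+&Q_2&(P_2-Q_2)/2&\Lambda_1\\\hline
\text{second kind}&u+v&2v+Q_*&1+\ell/2&\la_1+(1+\kappa_1)/2\\
\U(u,v)&u&v+Q_*&(P_*+1)/2&\la_1-Q_*/2
\end{array}
\]
where $\Lambda_1$ is the first coordinate of the lowest $K_1$-type of $\sigma$.

In both rows $Q_2<\dim E_1^+$. By \eqref{eq:fock}, every highest weight of $\U(E_1^+)$ in $\CF$ then has first coordinate at least $(P_2-Q_2)/2$. If $\theta(\sigma)\neq0$, this applies to $\Lambda$. In both rows it gives $\la_1\ge d+\frac12$, a contradiction.

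\subsection{Sufficiency: a density argument}
\begin{lem}\label{l:dense}
Let $G_1$ be $\Sp(2k,\R)$, $\U(k,k)$, or $\Or^*(2k)$ with $k$ even. Suppose that $\AV(\sigma)$ contains an orbit $\CO_{\alpha,\beta}$ with $\alpha\le P_2-k$ and $\beta\le Q_2-k$. Then $\theta(\sigma)\ne0$.
\end{lem}

\begin{proof}
The group $K_1$ is $\U(k)$ or $\U(k)\times\U(k)$. In the second case we dualize the coordinates of the second factor, and statements about weights refer to each factor.

\emph{Step 1: a $K_1$-type of $\sigma$.} Let $f\in\Sym(\fp_1)$ be the product of the highest weight minor of size $\alpha$ in $\fp_1^+$ and the highest weight minor of size $\beta$ in $\fp_1^-$. For $\Or^*(2k)$ use Pfaffians. Then $f$ does not vanish identically on the irreducible variety $\AV(\sigma)$. The graded module of $\sigma$ has a non-zero equivariant quotient that is torsion-free over $\C[\AV(\sigma)]$. Multiply a highest weight vector of this quotient by a large power of $f$. We obtain a $K_1$-type $\mu$ of $\sigma$ for which $\mu-(P_2-Q_2)/2$ has $\alpha$ positive and $\beta$ negative coordinates.

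\emph{Step 2: free submodules of $\CF$.} Write $\CF=\CF^+\otimes\CF^-$ according to $E_2=E_2^+\oplus E_2^-$. The space $\CF^+$ consists of polynomials on matrices with $P_2$ rows and $k$ columns (pairs of such matrices in the unitary case). The algebra $\fp_1^+$ acts by multiplication by the entries of the Gram matrix.

Choose $\alpha$ rows along an isotropic subspace; in the unitary case, choose $\alpha$ rows of each matrix, with disjoint indices. Polynomials in these rows are killed by $\fp_1^-$. After twisting by $\det^{-P_2/2}$, they contain every polynomial $K_1$-type with at most $\alpha$ non-zero coordinates.

These rows and the entries of the Gram matrix are algebraically independent. To see this, fix generic values of the rows. Varying the $\alpha$ dual rows changes the Gram matrix by an arbitrary form that vanishes on the common kernel, of dimension $k-\alpha$. The remaining $P_2-2\alpha\ge k-\alpha$ rows produce an arbitrary form on that kernel.

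So each such $K_1$-type $F^+$ generates a free $\Sym(\fp_1^+)$-module. The same holds for $\CF^-$, with $\beta$ and $\fp_1^-$. Choose $F^+$ and $F^-$ according to the positive and negative parts in Step 1. Then $F=F^+\otimes F^-$ contains $\mu$, so there is a non-zero $K_1$-map $j:\sigma\to F$.

\emph{Step 3: density.} This is Repka's argument \cite{Re}. Realize $G_1/K_1$ as a bounded domain, and write $z=g\cdot0$. For $x$ in the tensor product of the two free modules, the Harish-Chandra decomposition gives
\[
\mathrm{pr}_F\big(\omega(g)^{-1}x\big)=J(g)\,\phi_x(z,\bar z).
\]
Here $J(g)$ is an invertible operator on $F$, and $\phi_x$ is an $F$-valued polynomial. Since both modules are free and unitary, every $F$-valued polynomial in $z$ and $\bar z$ arises.

Suppose that $\theta(\sigma)=0$, so that $B_\sigma=0$. For $v\in\sigma$, the function $J(g)^*j(\sigma(g)^{-1}v)$ on the domain is integrable for the invariant measure, and it is orthogonal to all polynomials. By the Stone--Weierstrass theorem it vanishes. This contradicts $j\neq0$.
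\end{proof}

Now assume \eqref{eq:S}. By (Z2) we may delete all entries with $|\la_i|>d$. If no entry remains, the module is non-zero. Otherwise $\ell>0$, and the inequalities in \eqref{eq:S} now hold for all $t$. Again by (Z2), we may add positive entries larger than $d$. We do so as follows, keeping the inequalities valid for all $t$.
\begin{itemize}
\item If $G_2$ is unitary, add entries of one sign until $S(+\infty)=S(-\infty)$. Then $G_1=\U(k,k)$. Here $k$ is at most the number of entries in $(-d,d)$, so $k\le\ell$.
\item If $G_2=\Sp(p,q)$, add at most one entry to make the length $k$ even. There are at most $\ell/2+1$ entries in $[0,d)$, and $\ell\ge2$ is even, so $k\le\ell$.
\item If $G_2$ is orthogonal, add nothing. The length $k$ is at most $d\le\ell$.
\end{itemize}

By \eqref{eq:dict}, the numbers $\alpha_0=\max h$ and $\beta_0=-\min h$ satisfy $\alpha_0\le P_2-k$ and $\beta_0\le Q_2-k$. They also satisfy $\alpha_0+\beta_0\le k$. For $G_2=\Sp(p,q)$, round them up to even numbers. This preserves the three inequalities, because $k,P_2,Q_2$ are even and $\alpha_0+\beta_0<k$ when both are non-zero.

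Since $(P_2-k)+(Q_2-k)=\ell\ge k$, we can increase $(\alpha_0,\beta_0)$ to a pair $(\alpha,\beta)$ with
\[
\alpha+\beta=k,\qquad\alpha\le P_2-k,\qquad\beta\le Q_2-k,
\]
keeping both even when required. The function $\eta$ of $\sigma$ takes the same values as $h$. By Lemmas \ref{l:trans} and \ref{l:match}, $\CO_{\alpha,\beta}\subset\AV(\sigma)$. Lemma \ref{l:dense} now gives $\theta(\sigma)\ne0$, and Theorem \ref{t:nonv} is proved.

\section{The classification}\label{s:proof}

\subsection{Large stabilizers}\label{ss:large}
Let $G$ be of the first kind and $\delta\ge0$. The discrete series of $G'$ are the modules $\sigma=A(\la,\eps^*)$ with $(\la,\eps)$ as in the three bullets of Theorem \ref{main}(1). The function $\eta$ of $\sigma$ takes the same values as the height function of $(\la,\eps)$. By Lemmas \ref{l:wf} and \ref{l:match}, $\sigma$ charges $\Omega$ if and only if \eqref{eq:A} holds.

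By \eqref{eq:dict}, condition \eqref{eq:B} at $t=0$ says that $(\la,\eps)$ fits $G$, and for the other $t$ it is \eqref{eq:S}. So $\theta(\sigma)\neq0$ if and only if \eqref{eq:B} holds, and then $\theta(\sigma)$ is given by Theorem \ref{t:lift}. Proposition \ref{p:red} yields Theorem \ref{main}(1).

\subsection{Small stabilizers}
Let $G$ be of the first kind, not odd orthogonal, and let $\delta<0$. Let $\sigma=A(\la,\eps)$ be a discrete series of $G^\circ$, with height function $h$. By Theorem \ref{t:lift}, $\theta(\sigma)$ is the module $A(\la,\eps^*)$ of $G'$, or zero if this parameter does not fit.

If $\F\ne\C$, the lift is non-zero by Theorem \ref{t:nonv}(1). If $\F=\C$, the data of $(\la,\eps^*)$ for $G'=\U(k,k)$ are
\[
P_*=k-Q-h(0),\qquad Q_*=k-P+h(0),
\]
with $S(t)=h(0)-h(t)$ for $t\ge0$, and $S(t)=h(t)+h(0)-P+Q$ for $t<0$. So fitting and \eqref{eq:S} together amount to \eqref{eq:C}.

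When the lift is non-zero, its function $\eta$ takes the same values as $h$, and $(w_+,w_-)=(P,Q)$. Since $a\le P$ and $b\le Q$, Lemmas \ref{l:wf} and \ref{l:match} show that it charges $\Omega$ if and only if \eqref{eq:A} holds. Proposition \ref{p:red} yields Theorem \ref{main}(2) for these groups.

\subsection{Small stabilizers in odd orthogonal groups}
Let $G=\Or(p,q)$ with $n=2m+1\ge3$ and $\delta<0$, so that $k>m$. By Proposition \ref{p:red}, only discrete series $\sigma=A(\la,\eps)$ of $G^\circ$ can occur. We show directly that $\sigma\in\Disc(X)$ if and only if \eqref{eq:A} holds.

\subsubsection{\bf Sufficiency}
Assume \eqref{eq:A}. Since $\max h-\min h\le m$, there are $a'\le a$ and $b'\le b$ with $a'+b'=m$ and $-b'\le h\le a'$. Put $H'=\Or(p-a',q-b')\supset H$. The space $G/H'$ has $\delta=0$, so $\sigma\in\Disc(G/H')$ by Section \ref{ss:large}.

On a maximal split torus of $H'$, the $i$-th coordinates of $\rho_G$ and $2\rho_{H'}$ are $m+\frac12-i$ and $m+1-2i$. The first is larger. Hence Harish-Chandra Schwartz functions on $G$ are integrable over $H'$, and likewise over $H$. For such a function $\varphi$, put $\varphi^H(g)=\int_H\varphi(gh)\,dh$. The identity $\|\varphi^H\|^2=\int_H\varphi^**\varphi$ shows that $\varphi\mapsto\varphi^H$ is a continuous equivariant map into $L^2(G/H)$, and its image is dense.

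Let $e$ be the idempotent Schwartz function formed from a $K^\circ$-finite diagonal matrix coefficient of $\sigma$. By Schur orthogonality, $\sigma\in\Disc(G/H)$ if and only if $(e*f)^H\ne0$ for some $f\in C_c^\infty(G)$. The same holds for $H'$. By Fubini's theorem, $(e*f)^{H'}\neq0$ implies $(e*f)^H\ne0$. So $\sigma\in\Disc(X)$.

\subsubsection{\bf Necessity}
Suppose that \eqref{eq:A} fails. By symmetry we may assume that $\eps_1+\dots+\eps_j=a+1$, with $j$ minimal. Then $\eps_j=+$. If $v$ of the signs $\eps_1,\dots,\eps_j$ are negative, the $j$-th coordinate of the lowest $K^\circ$-type is
\[
\Lambda_j=(\la_j-\rho_j)+(q-2v),
\]
and both summands are non-negative. If $q=2v$, all later signs are positive. Then $m-q=h(0)>a$, which contradicts $m<k\le a+q$. So $\Lambda_j>0$. By dominance, $\Lambda_i>0$ for all $i\le j$ with $\eps_i=+$.

Suppose that $\sigma\in\Disc(X)$. Evaluating at a suitable point of $X$, we find a $K^\circ$-type $W$ of $\sigma$ with a non-zero vector fixed by $\SO(E_0)$, where $E_0\subset E^+$ is non-degenerate of codimension $a$ for the bilinear form. Then $W$ is spanned by such vectors, as $E_0$ varies.

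Let $\bar\fu$ be opposite to $\fu$, and let $\bar B\subset K_\C^\circ$ be the corresponding Borel subgroup. Realize $\sigma$ on the closed $K_\C^\circ$-orbit in the flag variety and filter by normal degree \cite{HMSW}. This gives a non-zero $\bar B$-map
\[
\phi:W\longrightarrow\C[\bar\fu\cap\fp]\otimes\C_\Lambda.
\]
We shall show that $\phi(w)(x)=0$ for all $x\in\bar\fu\cap\fp$ and all $w$ fixed by some $\SO(E_0)$, which is a contradiction.

The span $Y$ of $f_{-1},\dots,f_{-j}$ is stable under $x$, and $\dim(Y\cap E^+)-\dim(Y\cap E^-)=a+1$. So $Y\cap E_0\cap\ker x$ contains a non-zero vector. After applying an element of $\bar B$ to $(w,x,E_0)$, we may assume that this vector is $f_{-i}$, with $i\le j$ and $\eps_i=+$.

Choose an isotropic vector of $E_0$ that is dual to $f_{-i}$. It equals $gf_i$ for some $g$ in the unipotent radical of the stabilizer of $\C f_{-i}$ in $\SO(E^+)$. Then $g^{-1}w$ has $e_i$-weight $0$, and so all $e_i$-weights of $w$ are $\le0$. Since $\Lambda_i>0$, the polynomial $\phi(w)$ has only negative $e_i$-weights. On the other hand, $xf_{-i}=0$ means that $x$ has no component of positive $e_i$-weight. Hence $\phi(w)(x)=0$.

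This finishes the proof of Theorem \ref{main}.

\subsection{Groups of the second kind}
If $\delta>0$, the discrete series of $(G')^\circ$ have exactly the parameters listed in Theorem \ref{second}(1). Their lifts are the modules $A(\la,\eps)$, and they are non-zero by Theorem \ref{t:nonv}(1).

If $\delta<0$, apply Theorems \ref{t:lift} and \ref{t:nonv}(2) with $G_1=G$ and $(P_2,Q_2)=(k,k)$. By \eqref{eq:dict}, with $n/2$ in place of $k$, the lift of $A(\la,\eps)$ is non-zero exactly when $|h(t)|\le k-n/2$ for $0\le t\le|\delta|$. In both cases Proposition \ref{p:red} yields Theorem \ref{second}.

\end{document}
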